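\documentclass[a4paper,10pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,booktabs,parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fK{\mathfrak{K}}
\newcommand\PP{\mathbb{P}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\Ga{\mathbf{G}_{\mathrm{a}}}
\newcommand\Gm{\mathbf{G}_{\mathrm{m}}}
\newcommand\eps{\varepsilon}
\newcommand\sExt{\mathcal{E}\mathit{xt}}
\newcommand\sHom{\mathcal{H}\mathit{om}}
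\DeclareMathOperator\CC{CC}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\HHHH{HH}
\DeclareMathOperator\HP{HP}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\qgr{qgr}
\DeclareMathOperator\ev{ev}

\title{Hochschild cohomology of noncommutative rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that the Hochschild cohomology of a noncommutative rational surface is isomorphic, as a Gerstenhaber algebra, to the Poisson cohomology of an associated commutative surface. The anticanonical curve and the nontrivial deformation parameter are arbitrary. The result holds in every characteristic other than~2 and~3, and fails in these two. For planes and quadrics it adds the cup product and the full bracket to the description by Belmans, and corrects four of the cases.
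\end{abstract}

\section{Introduction}
Noncommutative planes and quadrics are classified by curves of arithmetic genus~1 equipped with line bundles \cite{BP,VdB-quadrics}. They are the first members of a much larger family, which contains the noncommutative del Pezzo surfaces of \cite{VdB-blowup}. By the work of Rains \cite{Rains-elliptic,Rains-birational}, a rational surface~$Y$ with an anticanonical curve~$C$ has a noncommutative deformation for every~$q\in\Pic^0C$, and all iterated blowups of noncommutative planes and Hirzebruch surfaces arise in this way. We write~$\cX(Y,C,q)$ for the derived category of this \emph{noncommutative rational surface}.

Belmans \cite{Belmans} described the dimensions of the Hochschild cohomology of noncommutative planes and quadrics, and the Lie algebra~$\HHHH^1$, by going through the classification. Op.~cit.~leaves open the cup product, the action of~$\HHHH^1$ in higher degrees, and the case of the other del Pezzo surfaces. It also predicts a close relationship with Poisson cohomology. The following theorem settles these questions for all rational surfaces.

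\begin{theorem}
  \label{theorem:main}
  Let~$k$ be algebraically closed of characteristic different from~$2,3$. Let~$Y$ be a smooth projective rational surface over~$k$, let~$\pi$ be a nonzero Poisson structure on~$Y$ with divisor of zeroes~$C$, and let~$q\in\Pic^0C$ be nontrivial. Then there is an isomorphism of Gerstenhaber algebras
  \begin{equation}
    \HHHH^\bullet(\cX(Y,C,q))\cong\HP^\bullet(Y,\pi).
  \end{equation}
  In characteristics~2 and~3 this is false, already for~$Y=\PP^2$.
\end{theorem}

The curve~$C$ can be nonreduced, and the obstruction space~$\HHHH^3$ can be nonzero. Observe that the answer is \emph{independent of~$q$}, so that nothing special happens at points of finite order. Explicit dimension formulae are given in corollary~\ref{corollary:dimensions}.

The outcome for planes and quadrics is in table~\ref{table:planes-quadrics}, with the labels of \cite{Belmans}. The cup product~$\bigwedge^2\HHHH^1\to\HHHH^2$ is nonzero in exactly three cases. In the four starred cases both dimensions are one less than in table~2 of the arXiv version of op.~cit., see remark~\ref{remark:correction}.

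\begin{table}[ht]
  \centering
  \small
  \begin{tabular}{llccc}
    \toprule
    & divisor & $\dim\HHHH^1$ & $\dim\HHHH^2$ & rank of $\cup$ \\
    \midrule
    P1--P3 & integral cubic & 0 & 2 & 0 \\
    P4 & triangle & 2 & 4 & 1 \\
    P5 & three concurrent lines & 2 & 4 & 0 \\
    P6, P7 & conic and line & 1 & 3 & 0 \\
    P8 & triple line & 5 & 7 & 3 \\
    P9 & double line and line & 3 & 5 & 0 \\
    \midrule
    Q1--Q3 & integral curve & 0 & 3 & 0 \\
    Q4, Q5 & two conics & 1 & 4 & 0 \\
    Q6, Q7$^*$ & conic and two lines & 1 & 4 & 0 \\
    Q8 & quadrangle & 2 & 5 & 1 \\
    Q9$^*$, Q10$^*$ & twisted cubic and line & 0 & 3 & 0 \\
    Q11 & double conic & 3 & 6 & 0 \\
    Q12 & two double lines & 3 & 6 & 0 \\
    Q13$^*$ & double line and two lines & 2 & 5 & 0 \\
    \bottomrule
  \end{tabular}
  \caption{Noncommutative planes and quadrics}
  \label{table:planes-quadrics}
\end{table}

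For a \emph{formal} parameter in characteristic zero, comparisons between Hochschild and Poisson cohomology go back to Kontsevich \cite{Kontsevich}. For Koszul algebras with a semiclassical limit there is a criterion by Towers \cite{Towers}. In theorem~\ref{theorem:main} the parameter is a closed point, and we do not use formality. Over the complex numbers the right-hand side has been studied by Hong--Xu \cite{HX} for del Pezzo surfaces, and by Goto \cite{Goto} and Kim \cite{Kim} in connection with deformation theory. We make no claim on the level of cochains, nor for irrational surfaces.

In section~\ref{section:preliminaries} we collect facts on anticanonical curves, and recall Rains' description of~$\cX(Y,C,q)$ as a gluing. In section~\ref{section:hh} we combine it with Happel's exact sequence \cite{Happel} and Kuznetsov's computation for the orthogonal of~$\cO_Y$ \cite{Kuznetsov}. This gives the groups and the brackets, and expresses the cup product as a secondary operation. In section~\ref{section:comparison} we compare with Poisson cohomology. The main step is the cup product for nonreduced~$C$: we show that it has the form~$\pm t^{-1}v\wedge w+\sigma_1$, where~$t$ is the logarithm of~$q$ and~$\sigma_1$ is constant, and a duality argument forces~$\sigma_1=0$.

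\paragraph{Conventions} The field~$k$ is algebraically closed. Its characteristic is arbitrary up to and including proposition~\ref{proposition:groups}, and different from~$2,3$ afterwards, except in section~\ref{subsection:small}. The symbol~$\pm$ denotes a sign which depends only on conventions and cohomological degrees, and not on the surface or the classes involved. Unless stated otherwise~$\eps^2=0$.

\section{Preliminaries}
\label{section:preliminaries}
We fix~$Y$, $\pi$, $C$ and~$q$ as in theorem~\ref{theorem:main}. Here~$\Pic^0C$ consists of the line bundles of degree zero on every component. We write~$\cO$, $T$ and~$\omega$ for the structure sheaf, tangent bundle and canonical bundle of~$Y$, and use~$\pi$ to identify~$N=\cO_C(C)$ with~$\omega^{-1}|_C$. When~$q$ is considered as a sheaf on~$Y$ it is denoted~$M$.

\subsection{Anticanonical curves}
The first lemma is standard.
\begin{lemma}
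  \label{lemma:curve}
  \begin{enumerate}
    \item We have~$\HH^0(\cO_C)=k$ and~$\omega_C\cong\cO_C$. There is a natural isomorphism
      \begin{equation}
        \label{equation:H1}
        \HH^1(\cO_C)\cong\HH^0(\omega^{-1}(-C))=k\pi,
      \end{equation}
      and likewise for infinitesimal deformations of~$(Y,C)$.
    \item We have~$\HH^2(T)=0$ and~$\HH^1(\omega^{-1})\cong\HH^1(N)$.
    \item If~$0<Z<C$, then~$\HH^1(\cO_Z)=0$ and~$Z\cdot(C-Z)=2\dim\HH^0(\cO_Z)$.
    \item We have~$\HH^\bullet(M)=0$.
  \end{enumerate}

  \begin{proof}
    As~$Y$ is rational, $\HH^\bullet(\cO)=k$ and~$\HH^0(\Omega^1)=0$. The first part follows from~$0\to\cO(-C)\to\cO\to\cO_C\to0$, adjunction, and~$\HH^2(\cO(-C))=\HH^2(\omega)\otimes\HH^0(\omega^{-1}(-C))$. The space~$\HH^2(T)$ is dual to~$\HH^0(\Omega^1(-C))=0$, and~$0\to\cO\to\omega^{-1}\to N\to0$ gives the rest of the second part. For the third, $\HH^1(\cO_Z)$ is dual to~$\HH^0(\cO(Z-C))=0$, and we apply Riemann--Roch.

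    Let~$Z<C$ be the largest subdivisor on which a given nonzero section of~$q$ vanishes. The section induces an injection~$\cO_{C-Z}\to q(-Z)|_{C-Z}$, so~$Z\cdot(C-Z)\leq0$ and hence~$Z=0$. For degree reasons the section then trivialises~$q$, which is excluded. So~$\HH^0(M)=0$, and the Euler characteristic of~$M$ is zero.
  \end{proof}
\end{lemma}

In particular, if~$C$ is not integral then each component~$D$ is smooth and rational, with~$D\cdot(C-D)=2$. Hence a reduced~$C$ has one of Kodaira's types: $\mathrm{I}_m$ (smooth, nodal, or a cycle), II (cuspidal), III (two tangent curves) or IV (three concurrent curves).

\begin{lemma}
  \label{lemma:multiplicity}
  If~$C$ is nonreduced, it has a component of multiplicity~2 or~3.

  \begin{proof}
    On~$\PP^2$ this is clear. On a Hirzebruch surface the horizontal part~$Z$ of~$C$ has degree~2 on the fibres, so we can assume that~$Z$ is reduced. Then~$Z\cdot(C-Z)\leq4$ by lemma~\ref{lemma:curve}, so~$C-Z$ is a double fibre.

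    In the other cases we contract a~$(-1)$-curve. The image~$C_0$ of~$C$ is anticanonical, and if it is nonreduced we conclude by induction. If it is reduced, its multiplicity~$\mu$ at the centre is at most~3, and the exceptional curve occurs in~$C$ with multiplicity~$\mu-1$, which must be~2.
  \end{proof}
\end{lemma}

\subsection{Poisson cohomology}
\label{subsection:poisson}
The \emph{Poisson cohomology}~$\HP^\bullet(Y,\pi)$ is the hypercohomology of~$(\bigwedge^\bullet T,[\pi,-])$, with the wedge product and the Schouten bracket. Let~$\fg\subseteq\HH^0(T)$ be the Lie algebra of vector fields preserving the ideal of~$C$. Define~$\chi\colon\fg\to k$ by~$[v,\pi]=\chi(v)\pi$, and put~$\fg_0=\ker\chi$. Let~$W$ be the space of first-order deformations of the pair~$(Y,C)$.

Because~$\HH^\bullet(\cO)=k$ we have~$\HP^0=k$, and the other groups are computed by the complex~$T\to\omega^{-1}$. Therefore~$\HP^1=\fg_0$, the space~$\HP^2$ classifies first-order deformations of~$(Y,\pi)$ and sits in an exact sequence
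\begin{equation}
  \label{equation:HP2}
  \fg\xrightarrow{\chi}k\pi\to\HP^2\to W\to0,
\end{equation}
and~$\HP^3=\coker(\HH^1(T)\to\HH^1(N))$. Here~$T\to N$ differentiates the equation of~$C$. The higher groups vanish. The \v{C}ech description of the operations gives the following.
\begin{enumerate}
  \item[(a)] The bracket with~$v\in\HP^1$ is the action by transport of structure along the infinitesimal automorphism defined by~$v$.
  \item[(b)] Assume that~2 is invertible. Let~$\gamma\in\HP^2$ have image~$(Y_1,C_1)$ in~$W$, and extend~$Y_1$ to~$Y_2$ over~$k[\eps]/(\eps^3)$. Then~$\pm\frac12[\gamma,\gamma]$ is the class of the obstruction in~$\HH^1(N)$ to extending~$C_1$ to~$Y_2$.
  \item[(c)] If~$v\in\HP^1$, and~$y\in\HP^{n+1}$ has image~$w\in\HH^n(T)$, then their product is the class of~$v\wedge w\in\HH^n(\omega^{-1})$.
\end{enumerate}
For (b), represent~$\gamma$ by~$(\xi_{ij},\sigma_i)$ and glue~$Y_2$ using~$\exp(\eps\xi_{ij}+\eps^2\xi'_{ij})$. The local bivectors~$\pi+\eps\sigma_i$ then differ by~$\eps^2(\frac12[\xi_{ij},\sigma_i+\sigma_j]+[\xi'_{ij},\pi])$, which represents~$\pm\frac12[\gamma,\gamma]$. For degree reasons (a), (b) and (c) determine the Gerstenhaber algebra.

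\subsection{Noncommutative rational surfaces}
All derived categories carry their usual dg enhancements. Let~$\cA\subseteq\Db(Y)$ be the subcategory of \emph{acyclic} objects, i.e.~those with~$\HH^\bullet(Y,F)=0$. Then~$\Db(Y)=\langle\cA,\cO\rangle$. For~$F\in\cA$ Serre duality gives~$\RHom(F,\omega)=0$, so the gluing bimodule is~$\RHom(F,\cO)=\RHom(F,\cO_C)$. It can be deformed by replacing~$\cO_C$ by~$q$.

\begin{definition}
  The category~$\cX=\cX(Y,C,q)$ is the pretriangulated hull of the dg category obtained from~$\cA$ by adjoining an object~$E$, with~$\RHom(E,E)=k$ and
  \begin{equation}
    \RHom(E,F)=0,\qquad\RHom(F,E)=\RHom_Y(F,M)\qquad(F\in\cA).
  \end{equation}
\end{definition}

This construction is due to Rains, who shows that it gives the derived categories of the iterated blowups of noncommutative planes and Hirzebruch surfaces \cite[\S4]{Rains-birational}, see also \cite[theorem~11.31]{Rains-book}. Our proofs only use the definition. For planes and quadrics the identification is immediate.

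\begin{example}
  \label{example:planes-quadrics}
  Let~$A$ be the~$\mathbb{Z}$-algebra of an elliptic triple~$(C,\cL_0,\cL_1)$ (resp.~quadruple~$(C,\cL_0,\cL_1,\cL_2)$). Then~$\Db(\qgr A)$ has a full and strong exceptional collection of length~3 (resp.~4), with morphism spaces~$\HH^0(\cL_i\otimes\cdots\otimes\cL_{j-1})$ for~$i<j$ \cite{BP,VdB-quadrics}.

  Embed~$C$ in~$Y=\PP^2$ using~$\cL_0$ (resp.~in~$Y=\PP^1\times\PP^1$ using~$\cL_0,\cL_1$), and put~$q=\cL_1\otimes\cL_0^{-1}$ (resp.~$q=\cL_2\otimes\cL_0^{-1}$). The full exceptional collection
  \begin{equation}
    \cO(-2),\ \cO(-1),\ E\qquad\text{resp.}\qquad\cO(-2,-1),\ \cO(-1,-1),\ \cO(-1,0),\ E
  \end{equation}
  of~$\cX$ is strong and has the same endomorphism algebra. So~$\cX\cong\Db(\qgr A)$, and~$\HHHH^\bullet(\cX)\cong\HHHH^\bullet_{\mathrm{ab}}(\qgr A)$ by \cite[theorem~6.1]{LV}.
\end{example}

\section{A description of Hochschild cohomology}
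\label{section:hh}
We will use that Hochschild cohomology is a Morita invariant as a Gerstenhaber algebra, and that restriction to a full dg subcategory is a morphism of Gerstenhaber algebras \cite{Keller}.

\subsection{Removing the exceptional object}
Let~$\cR$ be a dg model for the full subcategory of~$\cA$ on two objects, a generator~$G$ and the sheaf~$M$. Let~$\CC^\bullet(\cR)$ be its normalised Hochschild complex. Taking the component without inputs at~$M$ is a surjection of dg algebras~$\ev\colon\CC^\bullet(\cR)\to\cR(M,M)$. Its kernel~$\fK$ is closed under the cup product and the bracket. The following is a multiplicative form of Happel's sequence for one-point extensions \cite{Happel}.

\begin{proposition}
  There is an isomorphism of Gerstenhaber algebras~$\HHHH^\bullet(\cX)\cong k\oplus\HH^\bullet(\fK)$, and an exact sequence
  \begin{equation}
    \label{equation:happel}
    \cdots\to\HH^n(\fK)\to\HHHH^n(\cA)\xrightarrow{\ev}\Ext^n(M,M)\xrightarrow{\partial}\HH^{n+1}(\fK)\to\cdots
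  \end{equation}

  \begin{proof}
    The sequence follows from the definition of~$\fK$. Let~$\cR^+$ be the model of~$\cX$ obtained by adjoining~$E$ to~$\cR$. Sending~$E$ to~$M$ defines a faithful functor~$\cR^+\to\cR$, which is bijective on morphisms whose source is not~$E$. Hence for each cochain in~$\fK$ there is a unique normalised cochain on~$\cR^+$ which this functor intertwines with it. By uniqueness, the resulting map~$\fK\to\CC^\bullet(\cR^+)$ commutes with insertion of cochains, and so with the differential, the product and the bracket.

    It lands in the subcomplex of cochains with component zero in~$\cR^+(E,E)=k$, which is complementary to the unit. This subcomplex is an extension of~$\CC^\bullet(\cR)$ by the bar complex for the endomorphisms of the module~$\cR(-,M)$, shifted by~$[-1]$. By the Yoneda lemma, evaluation at~$\mathrm{id}_M$ identifies it with the homotopy fibre of~$\ev$ up to quasi-isomorphism. Our map becomes the inclusion of the kernel in the homotopy fibre, which is a quasi-isomorphism.
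  \end{proof}
\end{proposition}

\subsection{The groups and the brackets}
For~$P\in\Db(Y\times Y)$ we put~$P(F)=\mathrm{R}p_{2*}(P\otimes^{\mathrm{L}}p_1^*F)[1]$. Let~$I$ be the ideal of the diagonal, and~$\tau\colon\cO_\Delta\to I[1]$ the connecting map. The triangle~$\mathrm{R}\Gamma(F)\otimes\cO\to F\to I(F)$ shows that~$I(-)$ is the projection onto~$\cA$. By derived Morita theory \cite{Toen,Kuznetsov} the Hochschild complex of~$\cA$ is equivalent to the dg algebra~$\RHom(I,I)$, compatibly with the action on objects.

A class~$w\in\HH^n(T)$ defines~$\bar w\colon I\to I/I^2=\Delta_*\Omega^1\to\cO_\Delta[n]$. The composition~$\bar w\tau$ is its usual class in~$\HHHH^{n+1}(Y)$, which acts on objects by contraction with the Atiyah class, and~$\tau\bar w$ is its restriction to~$\cA$. For~$n=0$ (resp.~$n=1$) this is, up to sign, the class of the induced infinitesimal automorphism (resp.~deformation) of the category, see e.g.~\cite[theorem~A]{Moore}.

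\begin{lemma}[Kuznetsov]
  We have~$\HHHH^0(\cA)=k$, and~$w\mapsto\tau\bar w$ is an isomorphism~$\HH^n(T)\cong\HHHH^{n+1}(\cA)$ for~$n\geq0$.

  \begin{proof}
    Apply~$\mathrm{R}\sHom(I,-)$ to~$0\to I\to\cO_{Y\times Y}\to\cO_\Delta\to0$. The local Koszul resolution shows that
    \begin{equation}
      \label{equation:koszul}
      \sExt^2(\cO_\Delta,\cO_{Y\times Y})\to\sExt^2(\cO_\Delta,\cO_\Delta)=\Delta_*\omega^{-1}
    \end{equation}
    is an isomorphism. Hence~$\sHom(I,I)=\cO_{Y\times Y}$, and~$\tau$ identifies~$\sHom(I,\cO_\Delta)=\Delta_*T$ with~$\sExt^1(I,I)$. The higher sheaves vanish, and~$\HH^\bullet(\cO_{Y\times Y})=k$.
  \end{proof}
\end{lemma}

If~$(g_{ij})$ is a cocycle for~$q$ and~$v\in\fg$, the obstruction to lifting~$v$ to~$q$ is
\begin{equation}
  a_q(v)=[v(g_{ij})/g_{ij}]\in\HH^1(\cO_C).
\end{equation}

\begin{proposition}
  \label{proposition:groups}
  We have~$\HHHH^0(\cX)=k$ and~$\HHHH^{\geq4}(\cX)=0$. Moreover
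  \begin{enumerate}
    \item $\HHHH^1(\cX)=\ker(a_q\colon\fg\to\HH^1(\cO_C))$ as a Lie algebra;
    \item $\HHHH^2(\cX)$ is the space of first-order deformations of~$(Y,C,q)$, so that there is an exact sequence
      \begin{equation}
        \label{equation:HH2}
        \fg\xrightarrow{a_q}\HH^1(\cO_C)\to\HHHH^2(\cX)\to W\to0;
      \end{equation}
    \item $\HHHH^3(\cX)=\coker(\HH^1(T)\to\HH^1(N))$.
  \end{enumerate}

  \begin{proof}
    The sheaves~$\sExt^i(M,M)$ are~$\cO_C$ and~$N$ for~$i=0,1$, and zero otherwise. So~$\Hom(M,M)=k$, the space~$\Ext^1(M,M)$ is an extension of~$\HH^0(N)$ by~$\HH^1(\cO_C)$, and~$\Ext^2(M,M)=\HH^1(N)$. The Atiyah class of~$M$ induces, up to sign, the map~$T\to N$ on sheaves and the map~$a_q$ on~$\fg$. Everything except (2) now follows from \eqref{equation:happel}.

    For (2) we fix a model~$\cR$. Choose a sufficiently ample~$\cO(1)$. Let~$G$ be the sum of the kernels of~$\HH^0(\cO(j))\otimes\cO\to\cO(j)$ for~$j=1,2,3$. It generates~$\cA$ because~$\bigoplus_j\cO(j)$ generates~$\Db(Y)$ \cite{Orlov}. Resolve~$M$ by vector bundles~$d\colon E_1\to E_0$, with~$E_0=\HH^0(M(1))\otimes\cO(-1)$. As morphisms take the \v{C}ech complexes of the~$\sHom$-complexes for a finite affine cover.

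    A first-order deformation of~$(Y,C,q)$ is the same as one of~$(Y,M)$. The line bundle~$\cO(1)$ and all the sections used above lift to it, so~$G$ and~$E_\bullet$ deform. We obtain a flat deformation of the dg category~$\cR$. Its cocycle~$\mu_1$ has no component without inputs, so it lies in~$\fK$. This defines a morphism, up to signs, from the exact sequence
    \begin{equation}
      \HH^0(T)\to\Ext^1(M,M)\to\mathrm{Def}(Y,M)\to\HH^1(T)\to\Ext^2(M,M)
    \end{equation}
    to \eqref{equation:happel}. Indeed, deforming only~$M$ by a cocycle~$\xi$ changes the differential of~$\cR$ by~$\eps[\xi,-]$, which represents~$\pm\partial\xi$. We conclude by the five lemma.
  \end{proof}
\end{proposition}

\begin{proposition}
  \label{proposition:brackets}
  Under these identifications the bracket on~$\HHHH^\bullet(\cX)$ is given by the rules (a) and (b) of section~\ref{subsection:poisson}, possibly with a different sign in (b).

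  \begin{proof}
    An element of~$\ker a_q$ lifts to~$M$, and to~$\cO(1)$ because~$\HH^1(\cO)=0$. So it lifts to~$G$ and~$E_\bullet$, and acts on~$\cR$ as a derivation which represents its class. The bracket with a derivation is its natural action on cochains. Since the constructions above commute with base change and with isomorphisms, this gives (a).

    For (b), observe that~$\Ext^2(E_1,E_1)$ is dual to a subspace of~$\Hom(E_1,E_0\otimes\omega)$, which vanishes because~$\HH^2(E_1(1))=\HH^1(M(1))=0$. Hence the deformations of~$G$, $E_0$ and~$E_1$ given by~$\gamma$ extend to~$Y_2$. Extend~$d$ on each open set of the cover to a map~$d_i$. This gives a curved dg deformation of~$\cR$, with curvature~$(d_j-d_i)$ at~$M$. In other words we have a Maurer--Cartan element~$\eps\mu_1+\eps^2\mu_2$ with~$\eps^2\ev(\mu_2)=\pm(d_j-d_i)$. The Maurer--Cartan equation in order two says that
    \begin{equation}
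      \tfrac12[\gamma,\gamma]=\pm\partial[\ev(\mu_2)].
    \end{equation}
    The isomorphism~$\sExt^1(M,M)\cong N$ takes a variation of~$d$ to the variation of~$\det d$. So~$\pm[\ev(\mu_2)]\in\HH^1(N)$ is the obstruction to gluing the local extensions~$\{\det d_i=0\}$ of~$C_1$.
  \end{proof}
\end{proposition}

\subsection{Duality}
\begin{lemma}
  \label{lemma:duality}
  There is a linear isomorphism~$\theta\colon\HHHH^{>0}(\cX(Y,C,q))\to\HHHH^{>0}(\cX(Y,C,q^{-1}))$ such that
  \begin{equation}
    \label{equation:anti}
    \theta(x\cup y)=-\theta(x)\cup\theta(y).
  \end{equation}
  In terms of proposition~\ref{proposition:groups} it is the identity in degrees~1 and~3, and it sends a deformation~$(Y_1,C_1,q_1)$ to~$(Y_1,C_1,q_1^{-1})$. Moreover all products of classes of positive degree in~$\HHHH^\bullet(\cA)$ vanish.

  \begin{proof}
    Reversing the order of the inputs, with the usual signs, is an isomorphism of dg Lie algebras~$\CC^\bullet(\cR)[1]\cong\CC^\bullet(\cR^{\mathrm{op}})[1]$ which preserves~$\fK$. It fixes derivations and takes a deformation to the opposite deformation. Its negative is the ring isomorphism on cohomology induced by exchanging the two sides of the diagonal bimodule, so it satisfies \eqref{equation:anti}. (For derivations~$v,w$ it takes the cochain~$v\cup w$ to~$w\cup v$.)

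    The functor~$\mathrm{R}\sHom(-,\omega[1])$ identifies~$\cA^{\mathrm{op}}$ with~$\cA$, and takes~$q$ to~$q^{-1}\otimes\omega_C\cong q^{-1}$. This defines~$\theta$. The functor commutes with automorphisms and extends to deformations of~$Y$, which gives the description in degrees~1 and~2. The induced map on the sheaf~$\sExt^1(M,M)=N$ is the identity, because a local deformation of~$M$ and its dual have the same support. This gives the description in degree~3.

    The same construction on~$\HHHH^{>0}(\cA)=\HH^0(T)\oplus\HH^1(T)$ gives the identity. By \eqref{equation:anti} every product there equals its own negative.
  \end{proof}
\end{lemma}

\subsection{The cup product as a secondary operation}
\label{subsection:cup}
Fix~$v\in\HH^0(T)$ and~$w\in\HH^n(T)$, with~$n\in\{0,1\}$. Let~$I_v$ be the fibre product of~$\bar v\colon I\to\cO_\Delta$ and the restriction~$\cO_{Y\times Y}\to\cO_\Delta$, with projections~$\rho_1$ and~$\rho_2$. The extension
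\begin{equation}
  \label{equation:Iv}
  0\to I\to I_v\xrightarrow{\rho_1}I\to0
\end{equation}
has class~$\tau\bar v$. By the last statement of lemma~\ref{lemma:duality} we can choose~$\hat w\colon I\to I_v[n+1]$ with~$\rho_1\hat w=\tau\bar w$. For~$F\in\cA$ equipped with a retraction~$r\colon I_v(F)\to F$ of~$F=I(F)\to I_v(F)$ we define
\begin{equation}
  c(F)=r\circ\hat w(F)\in\Ext^{n+1}(F,F).
\end{equation}

The sheaf~$I_v$ is the ideal in~$\cO_{Y\times Y}[\eps]$ of the graph of the infinitesimal automorphism defined by~$\pm v$. So for an acyclic sheaf~$F$, the extension~$I_v(F)$ is the transport of~$F[\eps]$ along this automorphism, and a lift of~$v$ to~$F$ determines a retraction functorially. Kernels also act on the derived category of representations of a quiver in sheaves on~$Y$. Hence~$c(\cD)\in\Ext^{n+1}(\cD,\cD)$ is defined for any diagram~$\cD$ of acyclic sheaves with compatible lifts of~$v$. It induces~$c(F)$ on the cone~$F$ of any linear combination of parallel paths in~$\cD$.

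The object~$F_0=I(\omega[1])$ will play a special role. It sits in a triangle~$\omega[1]\xrightarrow{\alpha}F_0\xrightarrow{\beta}\cO$.

\begin{proposition}
  \label{proposition:cup}
  \begin{enumerate}
    \item If~$v\in\HHHH^1(\cX)$, and~$y\in\HHHH^{n+1}(\cX)$ has image~$w$, then~$v\cup y=\pm\partial c(M)$ for every retraction on~$M$.
    \item For every retraction on~$F_0$ we have~$\beta\circ c(F_0)\circ\alpha=\pm v\wedge w$ in~$\HH^n(\omega^{-1})$.
  \end{enumerate}

  \begin{proof}
    The functor~$P\mapsto\RHom(P(M),M)$ is represented by an object~$Z\in\Db(Y\times Y)$. Let~$Q$ be the fibre of the map~$I\to Z$ corresponding to~$\mathrm{id}_M$. Then~$\HH^\bullet(\fK)=\Ext^\bullet(I,Q)$ as right modules over~$\HHHH^\bullet(\cA)$. As~$\fK$ is an ideal, $v\cup y$ is the result of acting on~$v$ by~$\tau\bar w$.

    A retraction is an extension~$\tilde r\colon I_v\to Z$ of~$I\to Z$. Completing to a morphism of triangles starting from \eqref{equation:Iv} gives~$x\colon I\to Q[1]$ which lifts~$\pm\tau\bar v$ and satisfies~$x\rho_1=\partial\tilde r$. Since~$\HH^1(\fK)\to\HHHH^1(\cA)$ is injective, $x=\pm v$. Now~$x\tau\bar w=x\rho_1\hat w=\partial(\tilde r\hat w)$, which proves (1).

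    For (2), consider~$\kappa=\rho_2\hat w\tau\in\Ext^{n+2}(\cO_\Delta,\cO_{Y\times Y})$. Grothendieck duality identifies this group with~$\HH^n(\omega^{-1})$, and up to sign the identification is given by evaluation on~$\omega[1]$. By the definition of~$I_v$, the image of~$\kappa$ in~$\Ext^{n+2}(\cO_\Delta,\cO_\Delta)$ is
    \begin{equation}
      \bar v\rho_1\hat w\tau=(\bar v\tau)(\bar w\tau).
    \end{equation}
    The sheaf of algebras~$\sExt^\bullet(\cO_\Delta,\cO_\Delta)$ is~$\bigwedge^\bullet T$, so this class has image~$\pm v\wedge w$ in~$\HH^n(\sExt^2(\cO_\Delta,\cO_\Delta))$. Because \eqref{equation:koszul} is an isomorphism we get~$\kappa=\pm v\wedge w$.

    The kernels~$I$ and~$I_v$ annihilate~$\cO$, so they take the same values on~$\omega[1]$ and~$F_0$. Hence~$\kappa(\omega[1])=\rho_2(\omega[1])\circ\hat w(F_0)\circ\alpha$. The maps~$\rho_2(\omega[1])$ and~$\beta r$ from~$I_v(F_0)$ to~$\cO$ both restrict to~$\beta$ on~$F_0$. As~$\Hom(F_0,\cO)=k\beta$, they differ by a multiple of~$\beta\rho_1$. So~$\kappa(\omega[1])$ and~$\beta c(F_0)\alpha$ differ by a multiple of~$\beta\circ(\tau\bar w)(F_0)\circ\alpha$. This vanishes, because~$\tau\bar w$ is the restriction of a natural transformation on all of~$\Db(Y)$ and~$\beta\alpha=0$.
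  \end{proof}
\end{proposition}

\section{Comparison with Poisson cohomology}
\label{section:comparison}
We treat nonreduced curves first, as one of the reduced cases depends on them.

\subsection{Nonreduced curves}
\label{subsection:nonreduced}
Using lemma~\ref{lemma:multiplicity} we choose a component~$D$ of multiplicity~2 or~3. Let~$J\subseteq\cO_C$ be the ideal of~$C-D$, so that~$J^2=0$. As the multiplicity is invertible in~$k$, every element of~$\fg$ is tangent to~$D$, and therefore preserves~$J$. By lemma~\ref{lemma:curve} and~$D\cdot(C-D)=2$ we have~$\HH^\bullet(\cO_{C-D})=k$.

\paragraph{The logarithm} Let~$(Y_1,C_1)$ be a first-order deformation, and let~$J_1\subseteq\cO_{C_1}$ be the preimage of~$J$. Since~$\cO_{C_1}/J_1=\cO_{C-D}$, we have~$\HH^1(J_1)=\HH^1(\cO_{C_1})$, and~$\HH^1(1+J_1)$ is the group of line bundles on~$C_1$ of multidegree zero. Since~$J_1^4=0$ and~6 is invertible, $\log\colon1+J_1\to J_1$ is an isomorphism. Together with \eqref{equation:H1} this gives an isomorphism
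\begin{equation}
  \log\colon\Pic^0C_1\to\HH^0(\omega^{-1}_{Y_1}(-C_1)).
\end{equation}
The same applies to~$C$ itself and over any square-zero extension of~$k$, and the construction is natural for isomorphisms preserving~$J$.

For~$t\in k^\times$ let~$q_t$ be the line bundle with~$\log q_t=t\pi$, and put~$\cX_t=\cX(Y,C,q_t)$. Every nontrivial~$q$ is of this form. We have~$a_{q_t}(v)=v(\log q_t)=t\chi(v)\pi$, so~$\HHHH^1(\cX_t)=\fg_0$. By proposition~\ref{proposition:groups} we obtain a~$\fg_0$-equivariant linear isomorphism
\begin{equation}
  \Psi_t\colon\HP^\bullet(Y,\pi)\to\HHHH^\bullet(\cX_t).
\end{equation}
It is the identity in degrees~0, 1 and~3, and it sends a deformation~$(Y_1,\pi_1)$ to~$(Y_1,C_1,q_1)$, where~$C_1$ is the divisor of~$\pi_1$ and~$\log q_1=t\pi_1$. In positive degrees lemma~\ref{lemma:duality} gives
\begin{equation}
  \label{equation:parity}
  \theta\circ\Psi_t=\Psi_{-t}.
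\end{equation}

\paragraph{A linear presentation} We will write all the~$q_t$ as cokernels in a single pencil of maps. Put~$L=\omega(D)$, $B=\cO(-D)$, $S=\cO_D(-1)$ and~$U=\Hom(S,\cO_D)$. Let~$A$ be the fibre product of~$\cO\to\cO_D$ and the evaluation map~$U\otimes S\to\cO_D$. There are exact sequences
\begin{equation}
  \label{equation:A}
  0\to\omega_D\to A\to\cO\to0,\qquad0\to B\xrightarrow{e}A\to U\otimes S\to0.
\end{equation}
We normalise the identification of the first kernel with~$\omega_D$ so that the extension class in~$\HH^1(\omega_D)\cong\HH^2(\omega)=k$ is~$-1$. Let~$\varphi\colon L\to\omega_D\subseteq A$ be the residue map. Since~$2D\leq C$, multiplication by~$\pi$ defines a map~$b\colon L\to B$.

The sheaves~$L$, $B$, $S$ and~$A$ are acyclic. Let~$\cD$ be the diagram with vertices~$L,B,A$ and arrows~$b,e,\varphi$, without relations. Every~$v\in\fg_0$ lifts to~$\cD$: we use the Lie derivative on~$L$, $B$ and~$\cO$, any lift on~$S$, and the induced action on~$U$. The resulting lift on~$\omega_D$ differs from the Lie derivative by a scalar, which is zero because both annihilate the extension class.

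Let~$F_t$ be the cone of~$\varphi+t\,eb\colon L\to A$. For~$t=0$ it is an acyclic object with cohomology sheaves~$\omega$ and~$\cO$, so it is the object~$F_0$ of section~\ref{subsection:cup}. The next lemma, taken modulo~$\eps$, shows that~$F_t\cong q_t$ for~$t\neq0$.

\begin{lemma}
  \label{lemma:cokernel}
  Let~$D'\subseteq Y[\eps]$ be a deformation of~$D$, and~$\pi'$ a deformation of~$\pi$ vanishing on~$2D'$. Construct~$L',B',A',b',e',\varphi'$ from these as above. Let~$\psi\in\Hom(L,A)$, and let~$\sigma\in\HH^0(\omega^{-1}(-D))$ be its composition with~$A\to\cO$. Then there exists~$\ell\in k$ such that for all~$t\neq0$ the map~$\varphi'+\eps\psi+t\,e'b'$ is injective, and its cokernel is the line bundle with logarithm~$(1+\eps\ell)\varpi$ on the divisor of~$\varpi=t\pi'+\eps\sigma$.

  \begin{proof}
    Choose local splittings~$A'=\omega_{D'}\oplus\cO\cdot1_i$, and put~$u_{ij}=1_j-1_i\in\omega_{D'}$. There are local sections~$a_i$ of~$\cO_D$, independent of~$t$, such that the map is
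    \begin{equation}
      l\mapsto(1+\eps a_i)\operatorname{res}(l)+\varpi(l)1_i.
    \end{equation}
    Its first component is surjective with kernel~$\omega$. So the map is injective, and its cokernel is locally~$\cO_{C'}\cdot1_i$, where~$C'$ is the divisor of~$\varpi$.

    The map~$\varpi\colon L'\to\cO$ induces an injection~$\varpi\colon\omega_{D'}\to\cO_{C'}$. In the cokernel a section~$u$ of~$\omega_{D'}$ equals~$-\varpi((1-\eps a_i)u)1_i$. Hence~$1_j=g_{ij}1_i$ with~$g_{ij}=1-\varpi((1-\eps a_i)u_{ij})$. As~$\pi'(L')\subseteq\cO(-D')$ we have~$\varpi(u)\varpi(u')=\varpi(\eps\sigma(u)u')$, and triple products vanish. Therefore
    \begin{equation}
      \log g_{ij}=\varpi\bigl(-u_{ij}+\eps a_iu_{ij}-\tfrac12\eps\sigma(u_{ij})u_{ij}\bigr).
    \end{equation}
    The argument of~$\varpi$ is a cocycle which does not involve~$t$. By the normalisation its class in~$\HH^1(\omega_{D'})=k[\eps]$ has the form~$1+\eps\ell$.
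  \end{proof}
\end{lemma}

\begin{proposition}
  \label{proposition:product}
  Let~$v\in\fg_0$, and let~$y\in\HP^{n+1}(Y,\pi)$ have image~$w\in\HH^n(T)$, where~$n\in\{0,1\}$. Then
  \begin{equation}
    \Psi_t(v)\cup\Psi_t(y)=\pm t^{-1}\Psi_t(v\wedge w).
  \end{equation}

  \begin{proof}
    We claim that there exists~$\sigma_1\in\HP^{n+2}$, independent of~$t$, such that
    \begin{equation}
      \label{equation:claim}
      \Psi_t(v)\cup\Psi_t(y)=\Psi_t(\pm t^{-1}v\wedge w+\sigma_1).
    \end{equation}
    Applying~$\theta$ and using \eqref{equation:anti} and \eqref{equation:parity} then gives~$\sigma_1=-\sigma_1$, which proves the proposition. By proposition~\ref{proposition:cup} the left-hand side of \eqref{equation:claim} is~$\pm\partial c(F_t)$, and all the~$c(F_t)$ are induced by the single class~$c(\cD)$.

    \emph{The support.} The groups~$\Ext^\bullet(\cD,\cD)$ are the hypercohomology of the fibre of
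    \begin{equation}
      \bigoplus_{F=L,B,A}\mathrm{R}\sHom(F,F)\to\sHom(L,B)\oplus\sHom(B,A)\oplus\sHom(L,A).
    \end{equation}
    As~$A$ has projective dimension~1, this fibre has cohomology sheaves only in degrees~0 and~1. The latter is the sheaf~$\mathcal{E}$ of local first-order deformations of~$\cD$. So~$c(\cD)$ has an image in~$\HH^n(\mathcal{E})$. The image of~$c(F_t)$ in~$\HH^n(\sExt^1(F_t,F_t))$ is obtained from it by the natural map~$s_t\colon\mathcal{E}\to\sExt^1(F_t,F_t)$. The target of~$s_t$ is~$N$ if~$t\neq0$, and~$\omega^{-1}$ if~$t=0$.

    Let~$z$ and~$f$ be local equations for~$D$ and~$\pi$. Locally~$F_t$ is given by the matrix
    \begin{equation}
      \begin{pmatrix}z&1\\0&tf/z\end{pmatrix},
    \end{equation}
    whose first column presents~$A$. In a deformation of~$\cD$ the first column remains independent of~$t$, and the second remains of degree at most~1 in~$t$. So the determinant becomes~$tf+\eps(f_0+tf_1)$, with~$f_0$ and~$f_1$ independent of~$t$. The map~$s_0$ sends this deformation to~$f_0$, and~$s_t$ sends it to~$t^{-1}f_0+f_1$ modulo~$f$. Hence~$s_t-t^{-1}s_0|_C$ is independent of~$t$.

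    By proposition~\ref{proposition:cup} the image of~$c(\cD)$ under~$s_0$ is~$\pm v\wedge w$. Since~$\Ext^2(F_t,F_t)=\HH^1(N)$ for~$t\neq0$, this proves \eqref{equation:claim} for~$n=1$.

    \emph{The line bundle.} For~$n=0$ the class~$c(\cD)$ is a flat deformation~$\cD'$ of~$\cD$ over~$k[\eps]$, with vertices~$L',B',A'$. We show that it has the form considered in lemma~\ref{lemma:cokernel}.

    The cokernel of~$B'\to A'$ is the deformation~$c(U\otimes S)$. This differs from~$1\otimes c(S)$ by the tensor product of the action of~$v$ on~$U$ with~$\pm(\tau\bar w)(S)$. The last class is zero, because~$w\in\fg_0$ lifts to~$S$. So the cokernel is~$U\otimes S'$, where~$S'$ is a line bundle on a deformation~$D'$ of~$D$. As~$\HH^1(\cO)=0$ we can identify~$B'$ with~$\cO(-D')$ and~$L'$ with~$\omega(D')$.

    The map~$\Ext^1(S',\cO(-D'))\to\Ext^1(S',\cO)$ is zero, since both groups consist of sections of sheaves on~$D'$ and the map multiplies by the equation of~$D'$. Hence~$A'$ is the fibre product of~$\cO\to\cO_{D'}$ and a unique map~$U\otimes S'\to\cO_{D'}$. This map deforms the evaluation map, so it identifies~$U[\eps]$ with~$\Hom(S',\cO_{D'})$. Therefore~$B'\to A'$ is the map~$e'$ associated to~$D'$. The arrow~$L'\to B'$ is multiplication by some~$\pi'$, and the remaining arrow is~$\varphi'+\eps\psi$ for some~$\psi$.

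    The section~$\sigma$ of lemma~\ref{lemma:cokernel} is the image of~$\cD'$ under~$s_0$, so~$\sigma=\pm v\wedge w$. By that lemma, the deformation~$c(F_t)$ of~$q_t$ is the image under~$\Psi_t$ of the Poisson structure
    \begin{equation}
      t^{-1}(1+\eps\ell)\varpi=(1+\eps\ell)\pi'+\eps t^{-1}\sigma
    \end{equation}
    on~$Y[\eps]$. The first term is independent of~$t$, which proves \eqref{equation:claim} for~$n=0$.
  \end{proof}
\end{proposition}

We will use the following example to determine one sign.

\begin{example}
  \label{example:F4}
  Let~$Y=\mathbb{F}_4$, with coordinates~$(x,y)$ and~$(1/x,y/x^4)$ over the two charts of~$\PP^1$, and let~$\pi=\partial_x\wedge\partial_y$. Its divisor is nonreduced. The cocycles~$\xi_j=x^{-j}y^2\partial_y$ for~$j=1,2,3$ form a basis of~$\HH^1(T)$, and~$x^{-1}y^2\pi$ is a basis of~$\HH^1(\omega^{-1})$. Each~$[\xi_j,\pi]=-2x^{-j}y\pi$ is a coboundary. So~$\HP^3\cong k$, and~$\xi_1$ lifts to a class~$\gamma\in\HP^2$.

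  The fields~$v=\partial_x$ and~$w=x\partial_x-y\partial_y$ lie in~$\fg_0$. We have~$v\wedge w=-y\pi$ and~$[\xi_1,-y\pi]=x^{-1}y^2\pi$. Hence~$[\gamma,v\wedge w]\neq0$ in~$\HP^3$.
\end{example}

\begin{proof}[Proof of theorem~\ref{theorem:main} for nonreduced~$C$]
  By proposition~\ref{proposition:brackets} the map~$\Psi_t$ preserves brackets with classes of degree~1, and preserves the bracket of two classes of degree~2 up to a sign~$\nu$. Let~$\lambda_0$ and~$\lambda_1$ be the signs in proposition~\ref{proposition:product}. Multiply~$\Psi_t$ by~$\lambda_0t^{-1}$ in degree~2 and by~$\nu t^{-2}$ in degree~3. The new map preserves all brackets and the products of two classes of degree~1. It preserves the products of a class of degree~1 with a class of degree~2 up to the sign~$\lambda_0\lambda_1\nu$, which does not depend on the surface.

  Expanding~$[\gamma,v\wedge w]$ by the Leibniz rule in both algebras shows that it is annihilated by~$1-\lambda_0\lambda_1\nu$. By example~\ref{example:F4} the sign is~$+1$.
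\end{proof}

\subsection{Reduced curves}
Let~$C$ be reduced, with components~$D_1,\dotsc,D_m$. Let~$\eta$ be the residue of~$\pi^{-1}$, which generates~$\omega_C$. For~$v\in\fg$ the function~$h=\eta(v)$ on the smooth locus of~$C$ satisfies
\begin{equation}
  \label{equation:residue}
  \mathrm{d}h=-\chi(v)\eta,\qquad a_{\cL}(v)=\pm\sum\nolimits_jn_jh(P_j)\quad\text{for }\cL=\cO_C\Bigl(\sum\nolimits_jn_jP_j\Bigr).
\end{equation}
Here the~$P_j$ are smooth points, and~$\HH^1(\cO_C)$ is identified with~$k$ using~$\eta$. The first equality is Cartan's formula and the second is the description of the trace map by residues. Both hold in any characteristic, and for infinitesimal deformations.

\begin{lemma}
  \label{lemma:reduced}
  We have~$\HHHH^3(\cX)=\HP^3=0$, and
  \begin{equation}
    \ker a_q=\fg_0\cong\Bigl\{(a_i)\in k^m\Bigm|\sum\nolimits_ia_iD_i=0\text{ in }\Pic Y\otimes k\Bigr\}.
  \end{equation}
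  This space has dimension at most~$m-1$. If its dimension is at least~2, then~$C$ is the boundary of a toric surface, or the union of three concurrent lines in~$\PP^2$.

  \begin{proof}
    We have~$T(-C)\cong\Omega^1$, which has no cohomology in degrees~0 and~2. So~$\HH^1(T)\to\HH^1(T|_C)$ is surjective. The same holds for~$\HH^1(T|_C)\to\HH^1(N)$, as~$T|_C\to N$ is generically surjective. This gives the vanishing.

    The singularities of~$C$ have formal equations~$xy$, $y^2-x^3$, $y^2-x^4$ or~$xy(x+y)$, which are quasihomogeneous of invertible degree. So near a singular point~$v$ is a combination of the Euler field and the Hamiltonian field of the equation. It follows that on each branch~$h$ is regular in the nodal case, and has at most a simple pole otherwise.

    In type~$\mathrm{I}_m$ the function~$h$ is therefore constant on each component, so~$\chi=0$ and~$a_q=0$. In the other types the smooth locus of~$C$ meets each component in an affine line, with a coordinate~$z$ such that~$\eta=\mathrm{d}z$, and~$\sum n_jP_j\mapsto\sum n_jz(P_j)$ is the usual isomorphism~$\Pic^0C\cong\Ga$. By \eqref{equation:residue} we have~$h=a_i-\chi(v)z$ on~$D_i$, so~$a_q$ is a nonzero multiple of~$\chi$. In all cases~$\ker a_q=\fg_0$.

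    For~$v\in\fg_0$ the constants~$a_i=h|_{D_i}$ determine~$v$, because~$\HH^0(T(-C))=0$. Since~$v$ lifts to every line bundle~$\cL$ on~$Y$, \eqref{equation:residue} gives~$\sum a_i(D_i\cdot\cL)=0$. By unimodularity~$\sum a_iD_i=0$ in~$\Pic Y\otimes k$. Conversely, these relations are spanned by integer vectors for which~$\sum a_iD_i$ is congruent to a principal divisor~$\operatorname{div}g$ modulo the characteristic. Contracting~$\pi$ with~$\mathrm{d}g/g$ gives an element of~$\fg_0$ with constants~$\pm a_i$. Finally~$(1,\dotsc,1)$ is not a relation, as~$C$ has degree~1, 2 or~3 on a~$(-1)$-curve, a fibre of a ruling or a line.

    Assume that~$\dim\fg_0\geq2$. Then~$m\geq3$, so the type is~$\mathrm{I}_m$ or~IV. A~$(-1)$-curve which is not contained in~$C$ meets exactly one~$D_i$, transversally, and forces~$a_i=0$. The equations~$\sum_ja_j(D_j\cdot D_l)=0$ then leave at most one free parameter: in a cycle they form a three-term recursion, and in type~IV we take~$l=i$. So all~$(-1)$-curves lie in~$C$. Contracting one preserves our assumptions, and it is the blowup of a double point, which is a node of a cycle.

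    We can therefore assume that~$Y$ is minimal. On~$\PP^2$ we find three lines. On a Hirzebruch surface~$C$ has at most two horizontal components, so it contains a fibre and its components span~$\Pic Y\otimes k$. Then~$m\geq4$, so~$C$ is a cycle of two fibres and two disjoint sections. This is a toric boundary, and blowing up nodes preserves this property.
  \end{proof}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{theorem:main} for reduced~$C$]
  By lemma~\ref{lemma:reduced} we need an isomorphism of~$\fg_0$-modules~$\HP^2\cong\HHHH^2(\cX)$ which respects the products of elements of~$\fg_0$. By \eqref{equation:HP2} and \eqref{equation:HH2} both modules equal~$W$ if~$\chi\neq0$, and both are extensions of~$W$ by the trivial module~$k$ if~$\chi=0$.

  \emph{At most one vector field.} If~$\dim\fg_0\leq1$ the products vanish by graded commutativity. The only case to consider is~$\fg=\fg_0=kv\neq0$, so that~$m\geq2$. An extension of~$W$ by~$k$ is then classified by its connecting map~$\ker(v|_W)\to k$. It suffices to show that our two connecting maps agree up to a nonzero scalar.

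  An element of~$\ker(v|_W)$ is a deformation~$(Y_1,C_1)$ to which~$v$ extends, say as~$v_1$. Choose extensions~$\pi_1$ and~$q_1$, and write~$\chi(v_1)=\eps\chi_1$. The connecting maps take the values~$\pm\chi_1$ and~$\pm a_{q_1}(v_1)/\eps$. The function~$h$ associated to~$v_1$ equals~$a_i+\eps h_i$ on the smooth locus along~$D_i$. For~$q=\cO_C(\sum n_jP_j)$, with~$P_j\in D_{i(j)}$, we get from \eqref{equation:residue} that
  \begin{equation}
    \label{equation:first-order}
    \mathrm{d}h_i=-\chi_1\eta,\qquad a_{q_1}(v_1)=\pm\eps\sum\nolimits_jn_jh_{i(j)}(P_j).
  \end{equation}
  In type~$\mathrm{I}_m$ taking residues gives~$\chi_1=0$. The second expression is regular and additive in~$q$. It therefore defines a homomorphism~$\Gm\to\Ga$, which is zero too.

  In types III and IV choose formal coordinates at the singular point such that~$x$ is a uniformiser on~$D_i$, and write~$\pi_1=(f+\eps f_1)\partial_x\wedge\partial_y$. On~$D_i$ the function~$\partial_yf$ vanishes to order exactly~2. So the deformed branch is~$y=y_0(x)+\eps y_1(x)$, with~$y_1=-f_1/\partial_yf=O(x^{-2})$. On this branch
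  \begin{equation}
    a_i+\eps h_i=\pm v_1(x)/\partial_y(f+\eps f_1),
  \end{equation}
  and the numerator and denominator both have the form~$O(x^2)+\eps\,O(x^{-2})$. Hence~$h_i=O(x^{-4})$ is a polynomial in~$z$ of degree at most~4. As~$4!$ is invertible, \eqref{equation:first-order} shows that~$h_i+\chi_1z$ is constant. So~$a_{q_1}(v_1)=\pm\eps\chi_1\sum n_jz(P_j)$, and the last sum is nonzero because~$q$ is nontrivial.

  \emph{Blowups.} For the remaining cases we use the following observation. Let~$p\colon Y'\to Y$ be the blowup of a point of~$C$, let~$C'$ be the divisor of the lift of~$\pi$, and put~$q'=p^*q$. As~$\mathrm{R}p_*$ preserves~$\cO$ and~$\omega$ we have~$\mathrm{R}p_*\cO_{C'}=\cO_C$, and so~$\mathrm{R}p_*q'=q$. Hence~$\mathrm{L}p^*$ on~$\cA$ extends to a full embedding~$\cX\subseteq\cX'=\cX(Y',C',q')$. The restriction~$\HHHH^\bullet(\cX')\to\HHHH^\bullet(\cX)$ is multiplicative. It is given by pushforward on vector fields and on deformations of~$q'$, so it maps the image of~$\HH^1(\cO_{C'})$ onto that of~$\HH^1(\cO_C)$.

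  \emph{Three concurrent lines.} We can take~$\pi=x(x-1)\partial_x\wedge\partial_y$ up to a scalar. Then~$\chi(y\partial_y)\neq0$, and~$\fg_0$ is spanned by~$v=\partial_y$ and~$w=x\partial_y$, so~$v\wedge w=0$. Both fields lift to the blowup of the triple point, where~$C'$ is nonreduced. By proposition~\ref{proposition:product} their cup product vanishes on~$\cX'$, and hence on~$\cX$.

  \emph{Toric surfaces.} Here~$\fg=\fg_0$ is the Lie algebra of the torus, which fixes~$q$. For a basis~$v,w$ the product~$v\wedge w$ is a nonzero multiple of~$\pi$, which spans the torus invariants of~$\HH^0(\omega^{-1})$. The space~$\HH^1(T)=\bigoplus_i\HH^1(\cO_{D_i}(D_i))$ has no invariants, as the subgroup fixing~$D_i$ pointwise scales its normal bundle. So~$W$ has no invariants, both extensions split equivariantly, and~$v\cup w\in\HH^1(\cO_C)$. It remains to show that~$v\cup w\neq0$.

  By the observation on blowups this condition is unchanged by blowing up a node. Any two smooth projective toric surfaces have a common toric blowup, so we can take~$Y=\PP^2$. By torus equivariance the algebra of example~\ref{example:planes-quadrics} then has arrows~$x_i,y_i,z_i$ for~$i=0,1$, and relations
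  \begin{equation}
    x_0y_1=\alpha_1y_0x_1,\qquad y_0z_1=\alpha_2z_0y_1,\qquad z_0x_1=\alpha_3x_0z_1,
  \end{equation}
  with~$\alpha_i\in k^\times$. The cup product of the derivations~$\deg_x$ and~$\deg_y$ is the deformation which multiplies~$\alpha_1$ by~$1+\eps$. If it were trivial, it would be trivialised by a map which preserves the vertices and the~$\mathbb{Z}^3$-grading, i.e.~by rescaling the arrows. This is impossible, because rescaling preserves~$\alpha_1\alpha_2\alpha_3$.
\end{proof}

\begin{corollary}
  \label{corollary:dimensions}
  For arbitrary~$C$ we have
  \begin{equation}
    \dim\HHHH^2(\cX)=\dim\fg_0+\dim\HHHH^3(\cX)+11-C^2.
  \end{equation}
  If~$C$ is reduced, with~$m$ components spanning a subspace of dimension~$r$ in~$\Pic Y\otimes k$, then the dimensions of~$\HHHH^1,\HHHH^2,\HHHH^3$ are~$m-r$, $m-r+11-C^2$ and~$0$.

  If~$Y$ is a del Pezzo surface of degree~$d$ then~$\HHHH^3(\cX)=0$, and for~$d\leq5$ these dimensions are~$0$, $11-d$ and~$0$ for all~$C$ and~$q$.

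  \begin{proof}
    By Riemann--Roch the Euler characteristics of~$T$ and~$\omega^{-1}$ are~$2C^2-10$ and~$C^2+1$, which gives the formula. The reduced case follows from lemma~\ref{lemma:reduced}. A del Pezzo surface has~$\HH^1(\omega^{-1})=0$, and~$\HH^0(T)=0$ if~$d\leq5$.
  \end{proof}
\end{corollary}

\subsection{Noncommutative planes and quadrics}
For~$Y=\PP^2$ or~$\PP^1\times\PP^1$ we have~$\HH^1(T)=0$. Write~$\pi=f\partial_x\wedge\partial_y$, and identify~$\HH^0(\omega^{-1})$ with the polynomials of degree at most~3 (resp.~bidegree at most~$(2,2)$). By theorem~\ref{theorem:main}, $\HHHH^1$ and~$\HHHH^2$ are the kernel and the cokernel of
\begin{equation}
  \label{equation:explicit}
  \HH^0(T)\to\HH^0(\omega^{-1}),\qquad v\mapsto v(f)-f\operatorname{div}v.
\end{equation}
The bracket is the Lie derivative and the cup product is the wedge product.

The reduced cases of table~\ref{table:planes-quadrics} follow from corollary~\ref{corollary:dimensions}, and we have seen that among them only the toric ones have a nonzero product. For the nonreduced cases the kernel and the image of \eqref{equation:explicit} are listed in table~\ref{table:nonreduced}. The products all lie in the image, except in case~P8, where they span the quadratic forms modulo the image.

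\begin{table}[ht]
  \centering
  \small
  \begin{tabular}{lcll}
    \toprule
    & $f$ & basis of the kernel & basis of the image \\
    \midrule
    P8 & $1$ & $\partial_x,\ \partial_y,\ x\partial_y,\ y\partial_x,\ x\partial_x-y\partial_y$ & $1,\ x,\ y$ \\
    P9 & $x$ & $x\partial_x,\ \partial_y,\ x\partial_y$ & $1,\ x,\ y,\ x^2,\ xy$ \\
    Q11 & $(x-y)^2$ & $x^i\partial_x+y^i\partial_y$ for $i=0,1,2$ & $x-y,\ x^2-y^2,\ xy(x-y)$ \\
    Q12 & $1$ & $\partial_x,\ \partial_y,\ x\partial_x-y\partial_y$ & $1,\ x,\ y$ \\
    Q13 & $x$ & $x\partial_x,\ \partial_y$ & $1,\ x,\ x^2,\ xy$ \\
    \bottomrule
  \end{tabular}
  \caption{The nonreduced cases}
  \label{table:nonreduced}
\end{table}

\begin{remark}
  \label{remark:correction}
  The starred entries can also be checked by the method of \cite{Belmans}, which identifies~$\HHHH^1$ with the Lie algebra of the subgroup of~$\mathrm{PGL}_2\times\mathrm{PGL}_2$ preserving~$C$ and~$q$. For Q7, Q9, Q10 and Q13 one can take~$f=x-y$, $(y-x^2)(y-1)$, $y-x^2$ and~$x$. The stabilisers of~$C$ have dimension~2, 0, 1 and~3. When the dimension is positive the stabiliser contains a torus which rescales~$\pi$, and hence moves~$q\in\Ga$. This leaves dimensions~1, 0, 0 and~2, whereas the arXiv version of op.~cit.~lists~2, 1, 1 and~3.
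\end{remark}

\subsection{Characteristics 2 and 3}
\label{subsection:small}
The following example completes the proof of theorem~\ref{theorem:main}.

\begin{example}
  Let~$k$ have characteristic~$p\in\{2,3\}$, and let~$\pi=(y-x^p)\partial_x\wedge\partial_y$ on~$\PP^2$. For~$p=3$ the curve~$C$ is a cuspidal cubic, and for~$p=2$ it is a conic together with the line at infinity. For~$v\in\fg$ the polynomial~$v(y-x^p)=v(y)$ is divisible by~$y-x^p$ and has degree less than~$p$, so it vanishes. Hence~$\fg$ has basis~$\partial_x,x\partial_x,y\partial_x$, and~$\chi=-\operatorname{div}$. Therefore
  \begin{equation}
    \HP^1(\PP^2,\pi)=\langle\partial_x,\ y\partial_x\rangle
  \end{equation}
  is abelian.

  Let~$q=\cO_C(P_t-P_0)$, where~$P_t=(t,t^p)$ and~$t\neq0$. By \eqref{equation:residue} the values of~$\pm a_q$ on the basis of~$\fg$ are~$0,t,t^p$. Proposition~\ref{proposition:groups} gives
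  \begin{equation}
    \HHHH^1(\cX(\PP^2,C,q))=\langle\partial_x,\ (y-t^{p-1}x)\partial_x\rangle.
  \end{equation}
  The bracket of these two fields is~$-t^{p-1}\partial_x\neq0$, so the two Lie algebras are not isomorphic.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{Belmans} P.~Belmans. Hochschild cohomology of noncommutative planes and quadrics. \emph{J. Noncommut. Geom.} 13 (2019), 769--795. arXiv:1705.06098.
\bibitem{BP} A.~Bondal and A.~Polishchuk. Homological properties of associative algebras: the method of helices. \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 57 (1993).
\bibitem{Goto} R.~Goto. Unobstructed deformations of generalized complex structures induced by $C^\infty$ logarithmic symplectic structures and logarithmic Poisson structures. arXiv:1501.03398.
\bibitem{Happel} D.~Happel. Hochschild cohomology of finite-dimensional algebras. In \emph{Lecture Notes in Math.} 1404, Springer, 1989.
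\bibitem{HX} W.~Hong and P.~Xu. Poisson cohomology of del Pezzo surfaces. \emph{J. Algebra} 336 (2011). arXiv:1001.1082.
\bibitem{Keller} B.~Keller. Derived invariance of higher structures on the Hochschild complex. Preprint, 2003.
\bibitem{Kim} C.~Kim. Obstructed and unobstructed Poisson deformations. arXiv:1604.04753.
\bibitem{Kontsevich} M.~Kontsevich. Deformation quantization of Poisson manifolds. \emph{Lett. Math. Phys.} 66 (2003).
\bibitem{Kuznetsov} A.~Kuznetsov. Hochschild homology and semiorthogonal decompositions. arXiv:0904.4330.
\bibitem{LV} W.~Lowen and M.~Van den Bergh. Hochschild cohomology of abelian categories and ringed spaces. \emph{Adv. Math.} 198 (2005).
\bibitem{Moore} S.~A.~Moore. The period map from commutative to noncommutative deformations. arXiv:2512.24347.
\bibitem{Orlov} D.~Orlov. Remarks on generators and dimensions of triangulated categories. \emph{Mosc. Math. J.} 9 (2009).
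\bibitem{Rains-elliptic} E.~M.~Rains. The noncommutative geometry of elliptic difference equations. arXiv:1607.08876.
\bibitem{Rains-birational} E.~M.~Rains. The birational geometry of noncommutative surfaces. arXiv:1907.11301.
\bibitem{Rains-book} E.~M.~Rains. The (noncommutative) geometry of difference equations. arXiv:2504.16187.
\bibitem{Toen} B.~To\"en. The homotopy theory of dg-categories and derived Morita theory. \emph{Invent. Math.} 167 (2007).
\bibitem{Towers} M.~Towers. Poisson and Hochschild cohomology and the semiclassical limit. \emph{J. Noncommut. Geom.} 9 (2015), 665--696.
\bibitem{VdB-blowup} M.~Van den Bergh. Blowing up of non-commutative smooth surfaces. \emph{Mem. Amer. Math. Soc.} 154 (2001).
\bibitem{VdB-quadrics} M.~Van den Bergh. Noncommutative quadrics. \emph{Int. Math. Res. Not.} (2011), 3983--4026.
\end{thebibliography}

\end{document}
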